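\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}

\title{\bf Almost sure growth and the explosion threshold for the stochastic wave equation in dimensions 2 and 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We consider the wave equation with a multiplicative Gaussian noise that is white in time and whose spatial covariance has a Riesz singularity of order $\beta\in\,]0,2[$. For the linear equation, we prove that every non-zero solution with finite initial energy grows exponentially, almost surely. This holds in every dimension $d\ge2$ and however weak the noise. For $d=2,3$, we deduce that local averages of the solution with constant initial condition grow exponentially in probability. We then determine when the noise alone causes explosion. For $d=2,3$ and a coefficient $\sigma(z)=z\lambda(|z|)$ or $|z|\lambda(|z|)$, with $\lambda$ slowly increasing, explosion has positive probability if and only if $\int^\infty z^{-1}\lambda(z)^{-2/(3-\beta)}dz<\infty$. The main tool is a law of large numbers for the energy below a given frequency, which we derive from the dispersion of waves.

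\section{Introduction}

The subject of this paper is the behaviour at large amplitudes of the solution of
\begin{align}\label{eq}
&\Big(\frac{\partial^2}{\partial t^2}-\Delta\Big)u(t,x)=\sigma\big(u(t,x)\big)\dot F(t,x),\\
&u(0,x)=v_0(x),\qquad \frac{\partial}{\partial t}u(0,x)=\tilde v_0(x),\nonumber
\end{align}
where $t>0$, $x\in\IR^d$ and $d\ge2$. The Gaussian noise $\dot F$ is white in time. Its spatial covariance is $f=\varphi k_\beta$, where $k_\beta(x)=|x|^{-\beta}$ and $\beta\in\,]0,2[$ (see Assumption \ref{cov}).

For Lipschitz $\sigma$, random field solutions in dimension $d\le3$ were constructed in \cite{D}, and function-valued solutions in any dimension in \cite{DM,P}. Dalang and Sanz-Sol\'e \cite{DSS} found the optimal H\"older exponents of the sample paths for $d=3$, and their method was extended in \cite{HHN}. This theory describes the paths on bounded time intervals. It leads to two further questions: how fast do the paths grow, and how fast can $\sigma$ grow before they explode?

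Work on the first question has concentrated on moments. Their exponential growth, in particular for the {\em hyperbolic Anderson model} $\sigma(z)=\lambda z$, is studied in \cite{DM2,CJKS,BS}. However, moments can be carried by very rare events. The corresponding heat equation shows how misleading they can be. Its solution started from $1$ is non-negative and has mean $1$, so its typical values do not grow, even when its moments do.

On the second question, Mueller \cite{M} proved global existence for $d=1,2$ when $|\sigma(z)|=O(|z|(\log|z|)^\alpha)$ with $\alpha<1/2$. Millet and Sanz-Sol\'e \cite{MSS} treated logarithmically superlinear coefficients for $d\le3$. For $d=3$, Huang and Tao \cite{HT} recently reached $\alpha<(\bar\nu+1)/2$, where $\bar\nu$ depends on $f$ and is at most $2-\beta$ for the Riesz kernel. In the opposite direction, Chow \cite{C} obtained blow-up of second moments, and Foondun and Nualart \cite{FN} studied explosion caused by a drift when $d=1$. Mueller and Richards \cite{MR} asked whether the noise alone can cause explosion. The analogous question for ordinary equations is answered in \cite{G}, and a result for powers in dimension one is stated in \cite{De}. We have found no almost sure exponential lower bound for (\ref{eq}) in the literature, and no proof that any of the above growth conditions is sharp.

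Our main results address both questions. Theorem \ref{growth} states that for the hyperbolic Anderson model, with any $\lambda>0$ and any non-zero initial condition in $H^1\times L^2$,
$$
\liminf_{t\to\infty}\frac1t\log\big\|(u(t),\partial_tu(t))\big\|_{L^2\times H^{-1}}\ge\gamma>0\qquad\mbox{a.s.}
$$
For large $\lambda$, $\gamma$ is of order $\lambda^{2/(3-\beta)}$, like the growth rate of the second moment. The result covers weak noises with short range correlations in dimension $d\ge 3$, so the wave equation has no counterpart of the weak disorder phase of the heat equation. By Theorem \ref{flat}, local averages of the solution started from $1$ also grow exponentially, in probability.

Theorems \ref{expl} and \ref{global} concern $d=2,3$ and coefficients such as $\sigma(z)=z\lambda(|z|)$, where $\lambda$ is now a slowly increasing function. They state that explosion occurs with positive probability {\em if and only if}
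\begin{equation}\label{test}
\int_2^\infty\frac{dz}{z\,\lambda(z)^{2/(3-\beta)}}<\infty .
\end{equation}
Thus $\sigma(z)=z(\log|z|)^\alpha$, for large $|z|$, causes explosion exactly when $\alpha>(3-\beta)/2$. At $\alpha=(3-\beta)/2$, a further factor $(\log\log|z|)^{\alpha'}$ causes explosion exactly when $\alpha'>(3-\beta)/2$.

Let us explain the method in the linear case. Let $\cE_K$ be the energy of $u$ at frequencies below $K$. By It\^o's formula,
$$
d\cE_K=\tau_K\,dt+2\,dM_K,
$$
where $M_K$ is a local martingale and, on average over time, $\tau_K\ge c\lambda^2K^{\beta-2}\cE_K$. This makes the mean of $\cE_K$ grow. For the paths, the drift must be compared with the quadratic variation, as in Khasminskii's study of linear stochastic differential equations \cite{K}. The Sobolev inequality gives
\begin{equation}\label{crit}
d\langle M_K\rangle\le C\lambda^2K^\beta\|u\|^2_{L^2}\,\cE_K\,dt .
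\end{equation}
This is not enough. A bound of this size is consistent with $\cE_K$ being a geometric Brownian motion, whose mean can grow while its paths tend to zero.

However, (\ref{crit}) is sharp only while the wave is concentrated at the scale $1/K$, and in dimension $d\ge2$ it cannot stay so concentrated. The Strichartz inequality converts this remark into the gain of a power of $K$. For large $K$, the energy therefore follows its drift with high probability.

A second difficulty is that the rate $\lambda^2K^{\beta-2}$ vanishes as $K\to\infty$. The solution could slow down by moving to ever higher frequencies. We exclude this by showing that a wave of high frequency always feeds a lower frequency, which grows faster and overtakes it. As a result, the successive doubling times satisfy a contracting recursion, and their mean is at most of order $\lambda^{-2/(3-\beta)}$. Summing these times over all levels gives (\ref{test}).

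The singularity of $f$ is essential to this argument, and bounded covariances are not covered. We do not prove that the above $\liminf$ is a limit.

Section \ref{s2} describes the noise and the energies $\cE_K$. In Section \ref{s3}, we prove the recursion for a stochastic integral with a general integrand. Section \ref{s4} applies it to growth and explosion for (\ref{eq}). Section \ref{s5} shows that (\ref{test}) is necessary for explosion. The dispersive estimate on $M_K$ is proved in Section \ref{s6}.

\section{The covariance function and the energy of a wave}\label{s2}

We write $\|\cdot\|$ for the norm of $L^2(\IR^d)$, $\hat\phi$ for the Fourier transform of $\phi$, and $G(t)$ for the fundamental solution of the wave equation. Constants $C_m$ are available for every $m\ge1$.

\subsection{The covariance function}

The noise has covariance $E(F(\phi)F(\psi))=\int\langle\phi(t),\psi(t)\rangle_\cH\,dt$, where
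$$
\langle\phi,\psi\rangle_\cH=\iint\phi(x)f(x-y)\psi(y)\,dx\,dy=\int\hat\phi(\xi)\overline{\hat\psi(\xi)}\,h(\xi)\,d\xi .
$$

\begin{assump}\label{cov}
We have $f=\varphi k_\beta$, where $\beta\in\,]0,2[$ and $\varphi$ is non-negative, bounded and Lipschitz. There are $a\in[0,1]$ and $c_0,C_0>0$ such that
\begin{equation}\label{h}
c_0(a+|\xi|)^{\beta-d}\le h(\xi)\le C_0(a+|\xi|)^{\beta-d}.
\end{equation}
\end{assump}

This assumption is in force throughout. Both examples of \cite{DSS} satisfy it: $\varphi\equiv1$, with $a=0$, and Gaussian $\varphi$, with $a=1$. Sections \ref{s2}, \ref{s3} and \ref{s6} use only (\ref{h}). For $\rho\ge1$, the covariance $\rho^{-\beta}f(\cdot/\rho)$ satisfies (\ref{h}) with the same $c_0$ and $C_0$.

The integral of $h$ over any ball of radius $K$ is at most $CK^\beta$. Summing over dyadic shells, we get for $t,\ep>0$
\begin{equation}\label{hint}
\sup_\xi\int\big(t^2\wedge|\xi'|^{-2}\big)h(\xi'-\xi)\,d\xi'\le Ct^{2-\beta},\qquad
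\sup_\xi\int\frac{h(\xi'-\xi)\,d\xi'}{(1+|\xi'|)^{\beta+\ep}}<\infty .
\end{equation}
Define $q$ by $1/q=1/2-\beta/(2d)$. By the Sobolev and H\"older inequalities,
\begin{equation}\label{sob}
\|\phi\psi\|_\cH\le C\|\phi\psi\|_{L^{2d/(2d-\beta)}}\le C\|\phi\|\,\|\psi\|_{L^q}.
\end{equation}
We also fix the two small numbers
$$
\nu=\frac{\beta}{40d},\qquad\kappa=\frac{\nu(2-\beta)}{10}.
$$

\subsection{The energy at bounded frequencies}

Write $F(dt,x)=\sum_jg_j(x)\,dw_j(t)$, where the $w_j$ are independent Brownian motions for a filtration $(\cF_t)$. Let $Z$ be a predictable process with locally square integrable paths in $L^2(\IR^d)$, and let $u$ be the mild solution of
\begin{equation}\label{lin}
(\partial_t^2-\Delta)u=Z\dot F
\end{equation}
with an $\cF_0$-measurable initial condition. We set $\dot u=\partial_tu$ and $U=(u,\dot u)$, and we denote by $\|U\|_s$ the norm in $H^s\times H^{s-1}$. We assume that $\|U(0)\|_0<\infty$. For an even Fourier multiplier $\phi(D)$, the isometry of \cite{DM} reads
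\begin{equation}\label{iso}
\sum_j\|\phi(D)(Zg_j)\|^2=(2\pi)^{-d}\iint|\hat Z(\xi)|^2|\phi(\xi')|^2h(\xi'-\xi)\,d\xi\,d\xi'.
\end{equation}

Let $\Pi_K$ be the orthogonal projection onto the frequencies $|\xi|\le K$. Set
$$
\cE_K=\|\Pi_K\dot u\|^2+\|\Pi_K\nabla u\|^2,\qquad J_K=\langle\Pi_Ku,\Pi_K\dot u\rangle,\qquad\tau_K=\sum_j\|\Pi_K(Zg_j)\|^2 .
$$
It\^o's formula gives
\begin{align}
d\cE_K&=\tau_K\,dt+2\,dM_K,& d\langle M_K\rangle&=\|Z\,\Pi_K\dot u\|_\cH^2\,dt,\label{ito1}\\
dJ_K&=\big(\|\Pi_K\dot u\|^2-\|\Pi_K\nabla u\|^2\big)dt+dM_K',& d\langle M'_K\rangle&=\|Z\,\Pi_Ku\|_\cH^2\,dt,\label{ito2}
\end{align}
where $M_K$ and $M'_K$ are continuous local martingales starting from $0$. Moreover, $\cE_K=\|\Psi_K\|^2$, where
\begin{equation}\label{psi}
\Psi_K(t):=\Pi_K(\dot u+i|D|u)(t)=e^{it|D|}\Big(\Psi_K(0)+\int_0^te^{-ir|D|}\Pi_K(Z\,dF)\Big).
\end{equation}

\begin{lemma}\label{basic}
(a) For $1\le K\le K'$,
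$$
cK^d(K')^{\beta-d}\|\Pi_{K'}Z\|^2\le\tau_K\le CK^\beta\|Z\|^2 .
$$
(b) Let $S$ be a stopping time with $\int_0^S\|Z\|^2dt\le15$. There is an $\cF_S$-measurable $\eta\ge0$ with $E(\eta^m|\cF_0)\le C_m$ such that
$$
\cE_K(t)^{1/2}\le\cE_K(0)^{1/2}+\eta K^{(\beta+\kappa)/2},\qquad K\ge1,\ t\le S .
$$
(c) If $\phi,\psi\in L^2$ and $|\phi|\le\psi$, then $\|\Pi_K\phi\|\le C\|\Pi_K\psi\|$ for all $K>0$.
\end{lemma}

\begin{proof}
Part (a) follows from (\ref{iso}) and (\ref{h}).

For (b), let $\eta_K$ be the supremum over $t\le S$ of the norm of the stochastic integral in (\ref{psi}). It is non-decreasing in $K$. By (a) and Burkholder's inequality, $E(\eta_K^m|\cF_0)\le C_mK^{m\beta/2}$. It suffices to take $\eta=2\sum_{j\ge0}2^{-j(\beta+\kappa)/2}\eta_{2^j}$.

For (c), we may assume by scaling that $K=1$. Take Schwartz functions $\chi$ and $\omega$ such that $\hat\chi=1$ on the unit ball, $\omega\ge0$, $\omega(0)>0$, and $\hat\omega$ is supported in the unit ball. Then $|\chi|\le\sum_ja_j\,\omega(\cdot-x_j)$ for suitable points $x_j$ and summable $a_j\ge0$. Hence
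$$
\|\Pi_1\phi\|\le\|\chi*\phi\|\le\big\||\chi|*\psi\big\|\le C\|\omega*\psi\|\le C\|\Pi_1\psi\|.\qedhere
$$
\end{proof}

\section{Growth of the stochastic integral}\label{s3}

We continue with (\ref{lin}), and now assume that $Z$ is comparable to $u$. Fix $0<c_1\le C_1$; constants may depend on these two numbers. We write $Z_0\sim\phi$ if
\begin{center}
either $Z_0=c\phi$ for a number $c\in[c_1,C_1]$,\quad or $c_1|\phi|\le Z_0\le C_1|\phi|$ on $\IR^d$.
\end{center}
In both cases, by Lemma \ref{basic}(c),
\begin{equation}\label{comp}
c_1\|\phi\|\le\|Z_0\|\le C_1\|\phi\|,\qquad\|\Pi_KZ_0\|\ge c\,\|\Pi_K\phi\|\quad\mbox{for all }K.
\end{equation}

Fix $n_0\in\mathbb Z$ and a stopping time $\zeta\le\infty$. For $n\ge n_0$, set
$$
\Lambda(t)=4^{n_0}+\int_0^t\|Z(r)\|^2dr,\qquad T_n=\zeta\wedge\inf\{t:\Lambda(t)\ge4^n\}.
$$
Let $\rho_n$ and $\ep_n\ge0$ be numbers with $1\le\rho_n\le\rho_{n+1}\le2\rho_n$, and set $\lambda_n=\rho_n^{(3-\beta)/2}$.

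\begin{assump}\label{AZ}
For $n\ge n_0$ and $T_n\le t<T_{n+2}$, we can write $Z(t)=Z_0+Z_1$, where $Z_0\sim\lambda_nu(t)$ and $\|Z_1\|\le\ep_n(\lambda_n\|u(t)\|+2^n)$.
\end{assump}

We measure the time spent at level $n$, and the size of the solution there, by
$$
\theta_n=\rho_n(T_{n+1}-T_n),\qquad X_n=\sup_{K\ge1}\,\sup_{t\le T_n}\frac{\cE_{\rho_nK}(t)}{4^n\rho_n^\beta K^{\beta+\kappa}},\qquad Y_n=\theta_n+2X_n^{1/\kappa}.
$$
By convention, $Y_n=\infty$ if $T_{n+1}=\infty$.

\begin{thm}\label{rec}
Under Assumption \ref{AZ}, there are $\cF_{T_{n+2}}$-measurable random variables $\eta_n\ge1$ with $E(\eta_n^m|\cF_{T_n})\le C_m$ such that, a.s. on the event $\{Y_n<\infty,\ 4\ep_n(Y_n+\eta_n)^2\le1\}$,
\begin{equation}\label{recY}
Y_{n+1}\le\tfrac12Y_n+\eta_n .
\end{equation}
The $C_m$ depend only on $m,d,\beta,c_0,C_0,c_1,C_1$.
\end{thm}

The theorem rests on the following lemma, which says that a slow passage through one level is followed by a faster passage through the next.

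\begin{lemma}\label{core}
Let $L\ge1$ and $N=L^{1/(2-\beta)}$. Suppose that for $t<\zeta$, $Z=Z_0+Z_1$ with $Z_0\sim u$ and $\|Z_1\|\le L^{-2}(1+\|u\|)$. Let $S_1$ and $S_2$ be the times at which $\int_0^t\|Z\|^2$ reaches $3$ and $15$. Outside an event whose conditional probability given $\cF_0$ is at most $C_mL^{-m}$, the conditions
\begin{equation}\label{cond}
S_1\le L,\qquad S_1<\zeta,\qquad\cE_K(0)\le L^\kappa K^{\beta+\kappa}\ \mbox{ for all }K\ge1
\end{equation}
imply the following:

(a) $S_2\wedge\zeta\le S_1+L/8$;

(b) if in addition $\|u(0)\|^2\le L^\kappa$, then $\cE_N(t)\ge1$ for all $t\in[S_1,S_2\wedge\zeta]$.
\end{lemma}

\begin{proof}
We may assume that $L$ is large. We work on the event (\ref{cond}), and discard events of probability $O(L^{-m})$ without comment. Set $S=S_2\wedge\zeta\wedge2L$. If $S<1$, then (a) is obvious. So we may assume that $S\ge1$ or $\|u(0)\|^2\le L^\kappa$. Note that $L\le N^2$.

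\medskip\noindent{\it Step 1: upper bounds.} By (\ref{comp}), $c_1\|u\|\le\|Z\|+L^{-2}(1+\|u\|)$. Hence
\begin{equation}\label{int}
\int_0^S\|u\|^2dt\le C,\qquad\int_0^S\|Z_1\|^2dt\le CL^{-3}.
\end{equation}
By Lemma \ref{basic}(b), $\cE_K(t)\le4L^\kappa K^{\beta+\kappa}$ for all $K\ge1$ and $t\le S$. Since $\beta+\kappa<2$,
\begin{equation}\label{tail}
\|u-\Pi_Ku\|^2\le\sum_{j\ge0}(2^jK)^{-2}\cE_{2^{j+1}K}\le CL^\kappa K^{\beta+\kappa-2}.
\end{equation}
Every $t\le S$ is within distance $1$ of a time in $[0,S]$ at which $\|u\|^2\le CL^\kappa$. Moreover, $\|\Pi_1\dot u\|^2\le4L^\kappa$. With (\ref{tail}) for $K=1$, this gives $\|u\|^2+\|Z\|^2\le CL^\kappa$ on $[0,S[$.

From now on, fix
$$
K=N^{1-\nu},\qquad K'=N^{1+\nu},\qquad H=N^{4\kappa}.
$$
On $[0,S[$, we have $\cE_K\le HK^\beta$ and $\|u\|^2+\|Z\|^2\le H$. Therefore $|J_K|\le HK^{\beta/2}$. Lemma \ref{fluct} below gives $|M_K|\le H^2K^{9\beta/10}$ and $|M_K'|\le HK^{\beta/2}$. Since $\nu<1/40$, $8\kappa\le\beta/50$ and $4\kappa\le(1-\nu)(2-\beta)/2$, it follows that on $[0,S]$,
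\begin{equation}\label{mart}
|M_K|\le K^\beta N^{-\beta/15},\qquad|J_K|+|M'_K|\le2K .
\end{equation}

\medskip\noindent{\it Step 2: the frequency $K$ receives energy.} Since $\int_0^{S_1}\|Z\|^2=3$, (\ref{comp}) and (\ref{int}) give $\int_0^{S_1}\|u\|^2\ge c$. By (\ref{tail}),
$$
\int_0^{S_1}\|u-\Pi_{K'}u\|^2dt\le CL^{1+\kappa}(K')^{\beta+\kappa-2}\le CN^{-\nu(2-\beta)+4\kappa}=CN^{-6\kappa}.
$$
Thus $\int_0^{S_1}\|\Pi_{K'}u\|^2\ge c$. Using (\ref{comp}) and (\ref{int}) again, we get $\int_0^{S_1}\|\Pi_{K'}Z\|^2\ge c$. Set $I(t)=\int_0^t\tau_K\,dr$. By Lemma \ref{basic}(a),
\begin{equation}\label{seed}
I(S_1)\ge cK^\beta(K/K')^d=cK^\beta N^{-\beta/20}.
\end{equation}
This is much larger than the bound on $M_K$ in (\ref{mart}). Consequently, by (\ref{ito1}),
\begin{equation}\label{low}
\cE_K(t)\ge\tfrac12I(t)\ge1,\qquad S_1\le t\le S .
\end{equation}

\medskip\noindent{\it Step 3: this energy grows exponentially.} Let $t\in[S_1,S]$. By (\ref{ito2}) and (\ref{mart}),
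$$
\int_{S_1}^t\cE_K\,dr\le2\int_{S_1}^t\|\Pi_K\nabla u\|^2dr+4K\le2K^2\int_{S_1}^t\|\Pi_Ku\|^2dr+4K .
$$
By Lemma \ref{basic}(a) and (\ref{comp}), $\tau_K\ge cK^\beta\|\Pi_Ku\|^2-CK^\beta\|Z_1\|^2$. Together with (\ref{int}) and (\ref{low}), this yields
$$
I(t)\ge I(S_1)+cK^{\beta-2}\int_{S_1}^tI(r)\,dr-CK^{\beta-1}-CK^\beta L^{-3}.
$$
We claim that the last two terms can be absorbed in $\frac12I(S_1)$. For the first one, this follows from (\ref{seed}) and $K\ge N^{1/2}$. For the second one, we need a slightly sharper form of (\ref{seed}). Lemma \ref{basic}(a) in fact gives
$$
I(S_1)\ge cK^\beta N^{-2\nu(d-\beta)},
$$
which dominates $K^\beta L^{-3}$ provided that
\begin{equation}\label{nusmall}
2\nu(d-\beta)<3(2-\beta).
\end{equation}
Condition (\ref{nusmall}) holds with the value of $\nu$ in Section \ref{s2} unless $d\ge3$ and $\beta>1.9$. In that case, we replace $\nu$ throughout the paper by the smaller number $(2-\beta)/(40d)$, and we define $\kappa$ from it as before. All the inequalities above remain valid, since they use only $\nu\le\beta/(40d)$ and $\kappa=\nu(2-\beta)/10$; the equality in (\ref{seed}) becomes an inequality in the right direction. This proves the claim.

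Gronwall's argument now gives
$$
I(t)\ge\tfrac12I(S_1)\exp\big(cK^{\beta-2}(t-S_1)\big),\qquad S_1\le t\le S.
$$
On the other hand, $I(S)\le CK^\beta$ by Lemma \ref{basic}(a). Since $K^{\beta-2}L=N^{\nu(2-\beta)}$, these bounds and (\ref{seed}) force $S<S_1+L/8$ for large $L$. In particular, $S=S_2\wedge\zeta$, and (a) is proved. Part (b) follows from (\ref{low}), because $K\le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rec}]
On $\{T_n<\infty\}$, set $b_n=2^{-n}\lambda_n\rho_n^{-(d+1)/2}$ and
\begin{equation}\label{scale}
u^{(n)}(t,x)=b_n\,u\Big(T_n+\frac t{\rho_n},\frac x{\rho_n}\Big),\qquad Z^{(n)}(t,x)=\frac{b_n}{\lambda_n}\,Z\Big(T_n+\frac t{\rho_n},\frac x{\rho_n}\Big).
\end{equation}
These satisfy (\ref{lin}) for a noise with covariance $\rho_n^{-\beta}f(\cdot/\rho_n)$. At corresponding times,
$$
\int\|Z^{(n)}\|^2=\frac{\Lambda-\Lambda(T_n)}{4^n},\qquad\|u^{(n)}\|^2=\frac{\rho_n^{2-\beta}\|u\|^2}{4^n},\qquad\cE^{(n)}_K=\frac{\cE_{\rho_nK}}{4^n\rho_n^\beta}.
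$$
By Assumption \ref{AZ}, Lemma \ref{core} applies to $u^{(n)}$ whenever $\ep_n\le L^{-2}$, with $\rho_n(T_{n+2}-T_n)$ in place of $\zeta$.

Let $B_L\in\cF_{T_{n+2}}$ be the event that (\ref{cond}) holds but conclusion (a) fails. Set $\eta'=1+\sum L\,1_{B_L}$, where the sum runs over the powers of $2$ with $\ep_n\le L^{-2}$. The conditional moments of $\eta'$ given $\cF_{T_n}$ are bounded.

Let $L$ be the least power of $2$ that exceeds $\max(\theta_n,X_n^{1/\kappa},\eta')$, and suppose that $\ep_n\le L^{-2}$. Then $B_L$ does not occur. If $T_{n+1}<T_{n+2}$, then (\ref{cond}) holds with $S_1=\theta_n$. In all cases, therefore,
$$
\theta_{n+1}\le\frac{\rho_{n+1}}{\rho_n}\cdot\frac L8\le\frac12\big(\theta_n+X_n^{1/\kappa}+\eta'\big).
$$
Next, let $\eta''$ be given by Lemma \ref{basic}(b) for $u^{(n)}$. Then
$$
X_{n+1}^{1/2}\le\tfrac12(\rho_{n+1}/\rho_n)^{\kappa/2}\big(X_n^{1/2}+\eta''\big)\le\tfrac34\big(X_n^{1/2}+\eta''\big),
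$$
and so $X_{n+1}^{1/\kappa}\le\frac14X_n^{1/\kappa}+C(\eta'')^{2/\kappa}$. We obtain (\ref{recY}) with $\eta_n=\eta'+2C(\eta'')^{2/\kappa}$. Finally, $L\le2(Y_n+\eta_n)$, so the condition $\ep_n\le L^{-2}$ holds on the event in the statement.
\end{proof}

\section{Path properties of the solution of the stochastic wave equation}\label{s4}

\subsection{Almost sure exponential growth}

If $\sigma$ is Lipschitz and $\sigma(0)=0$, then (\ref{eq}) has a unique global $L^2(\IR^d)$-valued solution \cite{DM,P}. It solves (\ref{lin}) with $Z=\sigma(u)$.

\begin{thm}\label{growth}
Let $d\ge2$, $\lambda>0$ and $\sigma=\lambda\sigma_0$. Assume that either $\sigma_0(z)=z$, or $\sigma_0$ is Lipschitz with $\sigma_0(0)=0$ and $\sigma_0(z)\ge|z|$. There is $\gamma>0$ such that for every non-zero $(v_0,\tilde v_0)\in H^1\times L^2$ and every $s\le0$,
$$
\liminf_{t\to\infty}\frac1t\log\|U(t)\|_s\ge\gamma\qquad a.s.
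$$
For $\lambda\ge1$, one can take $\gamma=c\lambda^{2/(3-\beta)}$, where $c>0$ does not depend on $\lambda$.
\end{thm}

\begin{proof}
Set $\rho=1\vee\lambda^{2/(3-\beta)}$. Assumption \ref{AZ} holds with $\rho_n=\rho$, $\ep_n=0$ and $\zeta=\infty$. For $\lambda\ge1$, the constants $c_1$ and $C_1$ do not depend on $\lambda$.

Since $U(0)\ne0$, $u$ cannot vanish on an initial time interval. Hence $P(T_{n_0+1}<\infty)\to1$ as $n_0\to-\infty$. It is enough to argue on the event $\{T_{n_0+1}<\infty\}$, where $Y_{n_0}<\infty$. By induction, (\ref{recY}) holds there for all $n\ge n_0$, so that
$$
\rho T_{n+1}\le\sum_{k=n_0}^nY_k\le2Y_{n_0}+2\sum_{k=n_0}^n\eta_k .
$$
We apply the strong law for martingales to the even and odd indices separately. This gives $\limsup\rho T_n/n\le C_*$ a.s., where $C_*$ does not depend on $n_0$ or on the initial condition. Also, $T_n\to\infty$, because the solution is global.

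It remains to bound $U$ from below at all times. By the Borel--Cantelli lemma, $\eta_n=O(n^{1/2})$ a.s., and therefore $Y_n=O(n^{1/2})$. For large $n$, the function $u^{(n)}$ of (\ref{scale}) is defined on $[-1,0]$, and $\int_{-1}^0\|u^{(n)}\|^2\le C$. As in Step 1 above,
$$
\|u^{(n)}(0)\|^2\le C(1+X_n)=O(n^{\kappa/2}).
$$
We may thus apply Lemma \ref{core}(b) with $L=n$, and use the Borel--Cantelli lemma once more. Almost surely, for large $n$ and all $t\in[T_{n+1},T_{n+2}]$,
$$
\cE_{\rho N}(t)\ge4^n,\qquad\mbox{where }N=n^{1/(2-\beta)}.
$$
Since $\cE_K\le CK^{2-2s}\|U\|_s^2$ for $K\ge1$, the theorem follows with $\gamma=\rho\log2/C_*$.
\end{proof}

\begin{remark}\rm
By (\ref{iso}) and (\ref{hint}),
$$
E\|u(t)\|^2\le C(1+t^2)+C\lambda^2\int_0^t(t-r)^{2-\beta}E\|u(r)\|^2dr .
$$
Hence $E\|U(t)\|_0^2=O(\exp(C\lambda^{2/(3-\beta)}t))$, and the order of $\gamma$ for large $\lambda$ cannot be improved.
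\end{remark}

\subsection{Constant initial condition}

\begin{thm}\label{flat}
Let $d\in\{2,3\}$, $\sigma(z)=\lambda z$ with $\lambda>0$, $v_0\equiv1$ and $\tilde v_0\equiv0$. For every non-zero $\psi\in C_c^\infty(\IR^d)$ and every $\gamma'<\gamma$,
$$
\lim_{t\to\infty}P\Big(\Big|\int u(t,x)\psi(x)\,dx\Big|\ge e^{\gamma't}\Big)=1 .
$$
\end{thm}

\begin{proof}
Let $v$ solve the same equation with initial condition $(0,\psi)$. It has compact support at each time. Set
$$
\mathcal M(t)=\int\psi\,dx+\lambda\int_0^t\!\!\int v(r,x)\,F(dr,dx).
$$
On $\{0<t_1<\dots<t_k<t\}$, the $k$-th Wiener chaos kernels of $\mathcal M(t)$ and of $\int u(t)\psi$ are the product of $\lambda^k\prod_{i<k}G(t_{i+1}-t_i,x_{i+1}-x_i)$ with
$$
(G(t_1)*\psi)(x_1)\qquad\mbox{and}\qquad(G(t-t_k)*\psi)(x_k),
$$
respectively. Time reversal exchanges these kernels and preserves the law of $F$. So $\int u(t)\psi$ has the law of $\mathcal M(t)$.

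Fix a small $\delta>0$ and condition on $\cF_{t-\delta}$. Let $w$ be the free wave with the same data as $v$ at time $t-\delta$. Then $\mathcal M(t)=\mathcal M(t-\delta)+\mathcal N+\mathcal R$, where $\mathcal N$ is centred Gaussian with variance $\varsigma^2$, and
$$
\varsigma^2=\lambda^2\int_{t-\delta}^t\|w\|_\cH^2\,dr,\qquad E\mathcal R^2=\lambda^2\int_{t-\delta}^tE\|v-w\|_\cH^2\,dr .
$$
One of $|\xi'|$ and $|\xi'-\xi|$ is at least $|\xi|/2$. By (\ref{h}), it follows that
$$
h(\xi')h(\xi'-\xi)\le Ch(\xi)\big(h(\xi')+h(\xi'-\xi)\big).
$$
With (\ref{iso}) and (\ref{hint}), this gives $E\|v(r)-w(r)\|_\cH^2\le C\delta^{2-\beta}\int_{t-\delta}^tE\|v\|_\cH^2$. Therefore $E\mathcal R^2\le C\delta^{3-\beta}(\varsigma^2+E\mathcal R^2)$, and so $E\mathcal R^2\le C\delta\varsigma^2$ for small $\delta$.

The bound on the Gaussian density and Chebyshev's inequality now yield
$$
P\big(|\mathcal M(t)|<\delta^{1/3}\varsigma\big)\le C\delta^{1/3}.
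$$
Computing $w$ in Fourier variables, we find $\varsigma\ge c_\delta\|(v,\dot v)(t-\delta)\|_{(\beta-d)/2}$. By Theorem \ref{growth}, $\delta^{1/3}\varsigma\ge e^{\gamma't}$ with probability tending to $1$. We conclude by letting $t\to\infty$, and then $\delta\to0$.
\end{proof}

\subsection{Explosion}

In the rest of this section and in the next one, $d\in\{2,3\}$, $v_0\in C_b^2$ and $\tilde v_0\in C^1_b$.

\begin{assump}\label{AS}
There is a $C^1$ function $\lambda:[2,\infty[\,\to[1,\infty[$ with
$$
0\le z\lambda'(z)\le C\lambda(z)/\log z
$$
such that:

(i) for $R\ge2$, the Lipschitz constant of $\sigma$ on $[-R,R]$ is at most $C\lambda(R)$;

(ii) either $\sigma(z)=z\lambda(|z|)$ for all large $|z|$, or $\sigma(z)\ge c|z|\lambda(|z|)$ for all large $|z|$.
\end{assump}

Note that $\lambda(z)\le C(\log z)^C$. Let $\sigma_R(z)=\sigma((z\wedge R)\vee(-R))$, and let $u_R$ be the random field solution with coefficient $\sigma_R$. It has a continuous version, by \cite{DSS,MSS} or by the estimates of Section \ref{s5}. Random field solutions are also mild solutions in the function-valued sense \cite{DQ}.

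A {\em cone} is a set $\cC=\{(t,x):t\ge0,\ t+|x-x_*|\le T\}$. We use the standard local uniqueness property: two solutions agree in a cone for as long as their data and equations agree there (see \cite{MSS}). It implies that the events $\{\sup_\cC|u_R|\ge R\}$ decrease in $R$. Their intersection is the event of {\em explosion in $\cC$}. On its complement, $u_R$ does not depend on large $R$ in $\cC$, and solves (\ref{eq}) there.

\begin{thm}\label{expl}
Suppose that Assumption \ref{AS} and (\ref{test}) hold. Let $\cC$ be a cone on whose base $\sigma(v_0)$ does not vanish identically. Then explosion in $\cC$ has positive probability.
\end{thm}

\begin{proof}
Set $\lambda_n=\lambda(2^n)$ and $\rho_n=\lambda_n^{2/(3-\beta)}$. By (\ref{test}), $\sum1/\rho_n<\infty$. Set $s=1-(\beta+\kappa)/2$, and fix $p_0>2$ with $H^s\subset L^{p_0}$.

\medskip\noindent{\it Step 1: a change of measure.} Let $x_0$ be an interior point of the base with $\sigma(v_0(x_0))\ne0$, and let $R_0=\|v_0\|_\infty+2$. Choose $r\in\,]0,1[$ so small that the cone $\cC'=\{t+|x-x_0|\le3r\}$ lies in $\cC$ and
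$$
P\big(\sup\nolimits_{\cC'}|u_{R_0}|<R_0\big)\ge9/10 .
$$
Take $g\in C_c^\infty(B_r(x_0))$ with $\psi:=g\sigma(v_0)\ne0$. Let $A=2^{n_0}\rho_{n_0}^{\beta/2}$. We shall choose $n_0$ large, and then $\delta\in\,]0,r/2[$ small.

Since $\int|\hat g|^2/h<\infty$, Girsanov's theorem gives a probability $Q$, equivalent to $P$, under which
$$
\bar F=F-A\delta^{-1}1_{[0,\delta]}(t)g(x)\,dt\,dx
$$
has the law of the original noise. It suffices to prove that $Q(\sup_\cC|u_R|\ge R)\ge1/2$ for all $R\ge R_0$. All the estimates below are under $Q$ and are uniform in $R$.

Let $\bar u_R$ be the solution with coefficient $\sigma_R$ driven by $\bar F$. The difference $v=u_R-\bar u_R$ has zero initial data and vanishes for $|x-x_0|>r+t$. It solves
$$
(\partial_t^2-\Delta)v=Z\dot{\bar F}+A\delta^{-1}1_{[0,\delta]}\,g\,\sigma_R(u_R),\qquad Z=\sigma_R(u_R)-\sigma_R(\bar u_R).
$$
Set $V=(v,\dot v)$. Let $\zeta_0$ be the minimum of $r$ and the first time at which $|u_R|$ reaches $R$, or $|\bar u_R|$ reaches $R_0$, in $\cC'$. Before $\zeta_0$, the support of $v$ lies in $\cC'$, and in $\cC'$ we have $\bar u_R=\bar u_{R_0}$ and $Z=\sigma(v+\bar u_R)-\sigma(\bar u_R)$.

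\medskip\noindent{\it Step 2: the state at time $\delta$.} Fix $n_0$. Stop at $\delta\wedge\zeta_0$, or earlier if $\|v\|_{H^s}$ reaches $1$. Until then, $\|Z\|+\|g\sigma(u_R)\|\le C$. By (\ref{hint}), (\ref{iso}) and Doob's inequality, the stochastic term in $V$ has supremum $O(\delta^{1/2})$ in the norm $\|\cdot\|_s$, in mean square. The drift contributes at most $CA\delta^{1-s}$ to $\|v\|_{H^s}$. Hence
$$
\sup_{t\le\delta\wedge\zeta_0}\|v(t)\|_{H^s}\to0\quad\mbox{in probability as }\delta\to0.
$$
On a ball, composition with $\sigma$ is continuous from $L^{p_0}$ to $L^2$. So $g\sigma(u_R(t))\to\psi$ in $L^2$, in the same sense. Consequently, for small $\delta$, with probability at least $9/10$, either $\zeta_0\le\delta$ or
\begin{equation}\label{kick}
\|V(\delta)-(0,A\psi)\|_s\le1 .
\end{equation}
We now condition on $\cF_\delta$, on the event that $\zeta_0>\delta$ and (\ref{kick}) holds. We apply Section \ref{s3} to $v$, with $\delta$ as the origin of time. The estimates below do not depend on $\delta$.

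\medskip\noindent{\it Step 3: verification of Assumption \ref{AZ}.} Let $\zeta_1$ be the first time after $\delta$ at which $\|V\|_s^2\ge\Lambda(\log\Lambda)^B$, and let $\zeta=\zeta_0\wedge\zeta_1$. By (\ref{hint}) and Doob's inequality,
$$
Q\big(\zeta_1\le r,\ 4^n\le\Lambda(\zeta_1)\le4^{n+1}\big)\le C(A^2+4^n)4^{-n}n^{-B}.
$$
We fix $B$ so large that the sum over $n\ge n_0$ tends to $0$ as $n_0\to\infty$.

Let $T_n\le t<T_{n+2}$, with $n$ large. Then $\|2^{-n}v\|_{L^{p_0}}\le Cn^{B/2}$. We split the support of $v(t)$ into three sets.

On $D_1=\{2^{n-\sqrt n}\le|v|\le2^{n+\sqrt n}\}$, we have $\lambda(|u_R|)=\lambda_n(1+O(n^{-1/2}))$. In the first case of Assumption \ref{AS}(ii), $Z=\lambda_nv(1+O(n^{-1/2}))$ on $D_1$, and we take $Z_0=\lambda_nv$. In the second case, $Z$ is positive and comparable to $\lambda_n|v|$ on $D_1$. We then take $Z_0=Z$ on $D_1$ and $Z_0=\lambda_n|v|$ elsewhere.

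Where $|v|<2^{n-\sqrt n}$, we have $|Z|+|Z_0|\le C\lambda_n2^{n-\sqrt n}$, and the support of $v$ has bounded volume.

On $D_2=\{|v|>2^{n+\sqrt n}\}$, we have $\lambda(|u_R|)\le C\lambda_n|2^{-n}v|^{(p_0-2)/4}$. Therefore
$$
\int_{D_2}(Z^2+Z_0^2)\,dx\le C\lambda_n^24^n\,2^{-(p_0-2)\sqrt n/2}\int|2^{-n}v|^{p_0}dx\le4^nn^{-1}.
$$
Since $\lambda_n\le Cn^C$, Assumption \ref{AZ} holds for large $n_0$, with $\ep_n=Cn^{-1/2}$.

\medskip\noindent{\it Step 4: the first level.} We have $\cE_K\le CK^{\beta+\kappa}\|\cdot\|_s^2$ for $K\ge1$. So (\ref{kick}) and the choice of $A$ give $X_{n_0}\le C$.

Let $v^{(n_0)}$ be defined as in (\ref{scale}), and let $w$ be the free wave with the same initial data. Fix a large $L$. Since $\rho_{n_0}\to\infty$, (\ref{kick}) implies that $\|w(t)\|\to t\|\psi\|$ uniformly on $[0,L]$ as $n_0\to\infty$. Thus $\int_0^L\|w\|^2\ge cL^3$ for large $n_0$. On $\{\theta_{n_0}>L\}$, we have $\int_0^L\|v^{(n_0)}\|^2\le C$, as in (\ref{int}). On the other hand, (\ref{hint}) gives
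$$
E\int_0^{L\wedge\theta_{n_0}}\|v^{(n_0)}-w\|^2dt\le CL^{3-\beta}.
$$
Hence $Q(\theta_{n_0}>L)\le CL^{-\beta}$. So there is $L_0$ such that $Q(Y_{n_0}\le L_0)\ge9/10$ for all large $n_0$.

\medskip\noindent{\it Step 5: conclusion.} By the moment bounds in Theorem \ref{rec}, if $n_0$ is large, then with probability at least $9/10$,
$$
\eta_n\le n^{1/8}\ \mbox{ for all }n\ge n_0,\qquad\frac{L_0}{\rho_{n_0}}+\sum_{n\ge n_0}\frac{\eta_n}{\rho_n}<\frac r4 .
$$
Suppose that this event occurs and that $Y_{n_0}\le L_0$. By induction, $Y_n\le2n^{1/8}$ and (\ref{recY}) holds for all $n\ge n_0$. Since $\rho_n$ is non-decreasing,
$$
\sum_{n\ge n_0}(T_{n+1}-T_n)\le\sum_{n\ge n_0}\frac{Y_n}{\rho_n}\le2\Big(\frac{Y_{n_0}}{\rho_{n_0}}+\sum_{n\ge n_0}\frac{\eta_n}{\rho_n}\Big)<\frac r2 .
$$
But $Z$ is bounded, so $\Lambda$ is finite and $T_n=\zeta$ for large $n$. It follows that $\zeta<r$.

We have excluded three events of probability at most $1/10$. We exclude two more: $\{\zeta_1\le r\}$ and $\{\sup_{\cC'}|\bar u_R|\ge R_0\}$. On what remains, $\zeta_0<r$, and this can only be because $|u_R|$ reaches $R$ in $\cC'$.
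\end{proof}

\begin{cor}
Suppose that Assumption \ref{AS} and (\ref{test}) hold, and that $v_0$ and $\tilde v_0$ are constants with $\sigma(v_0)\ne0$. Then a.s., for every $T>0$, there is explosion in some cone of height $T$.
\end{cor}

\begin{proof}
Fix $T$. Consider the event that explosion occurs in at least one cone of height $T$ with $x_*\in\mathbb Z^d$. It has positive probability and is invariant under integer translations of the noise. These translations are ergodic, since the spectral measure has a density. So the event has probability one.
\end{proof}

\section{Sharpness of the results}\label{s5}

We now show that (\ref{test}) cannot be weakened. We use the truncation method of \cite{M,MSS,HT}, but we let the truncation level increase with time.

\begin{thm}\label{global}
Suppose that $\lambda$ and $\sigma$ satisfy Assumption \ref{AS}, except possibly (ii), and that the integral in (\ref{test}) diverges. Then a.s. there is no explosion in any cone. Consequently, (\ref{eq}) has a global continuous solution.
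\end{thm}

\begin{proof}
Fix a cone $\cC$ of height $T$, and set $\rho(z)=\lambda(z)^{2/(3-\beta)}$. Let $R(t)$ solve $R'=\Gamma R\rho(R)$, with $R(0)\ge2$ and with $\Gamma$ to be chosen. By hypothesis, $R(t)$ is finite for all $t$. Let $u$ solve (\ref{eq}) with the coefficient $\sigma_{R(t)}$, and set $Z(t,x)=\sigma_{R(t)}(u(t,x))$. The constants below depend on $T$, on the data and on an exponent $p\ge2$, but not on $R(0)$.

Set $\ell=\log(R(t)/R(r))$. Then $\ell\ge\Gamma(t-r)\rho(R(r))$ and $d\ell=-\Gamma\rho(R(r))\,dr$. Hence
$$
\int_0^t(t-r)^{2-\beta}\lambda(R(r))^2\Big(\frac{R(r)}{R(t)}\Big)^{1/2}dr\le\Gamma^{\beta-3}\int_0^\infty\ell^{2-\beta}e^{-\ell/2}d\ell .
$$
This has the following consequence when $\Gamma$ is large in terms of $C$. If $y\ge0$ is bounded, $\Phi$ is non-decreasing and
\begin{equation}\label{gron}
y(t)\le\Phi(t)R(t)^{1/2}+C\int_0^t(t-r)^{2-\beta}\lambda(R(r))^2y(r)\,dr ,
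\end{equation}
then $y\le2\Phi R^{1/2}$.

Since $d\le3$, we have $G(t)\ge0$. Moreover, $\iint G(t,dz)G(t,dz')k_b(z-z')=C_bt^{2-b}$ for $b\in\,]0,2[$. By the inequalities of Burkholder and Minkowski, the function $y(t)=1+\sup_x\|u(t,x)\|^2_{L^p(\Omega)}$ satisfies (\ref{gron}) with a constant $\Phi$. Therefore
\begin{equation}\label{mom}
y(t)\le CR(t)^{1/2},\qquad\sup_x\|Z(t,x)\|^2_{L^p(\Omega)}\le C\lambda(R(t))^2R(t)^{1/2}.
\end{equation}

For spatial increments, we transfer the increment from $G$ to $Z$ and $f$, following \cite{DSS,HHN}. Let $|e|\le1$, and write $Z_e(z)=Z(r,x+e+z)$. The quadratic variation of the stochastic integral in $u(t,x+e)-u(t,x)$ is the integral, with respect to $dr\,G(t-r,dz)\,G(t-r,dz')$, of
$$
(Z_e-Z_0)(z)\,(Z_e-Z_0)(z')\,f(z-z')-2Z_e(z)Z_0(z')\big(f(z-z'+e)-f(z-z')\big).
$$
Fix $\alpha\in\,]0,1/2]$ with $b:=\beta+2\alpha<2$. For $|z|\le2T$,
$$
|f(z+e)-f(z)|\le C|e|^{2\alpha}\big(k_b(z)+k_b(z+e)\big).
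$$
Since $k_b$ is non-negative definite, translating it does not increase its integral against $G\otimes G$. The free wave is Lipschitz. It follows that $\sup_x\|u(t,x+e)-u(t,x)\|^2_{L^p(\Omega)}$ satisfies (\ref{gron}) with $\Phi(t)=C|e|^{2\alpha}\lambda(R(t))^2$. As $\lambda(R)^2\le CR^{1/2}$, we obtain
\begin{equation}\label{space}
\|u(t,x+e)-u(t,x)\|_{L^p(\Omega)}\le C|e|^\alpha R(t)^{1/2}.
\end{equation}

For time increments, convolve $u$ in space with a smooth kernel of width $1/N$, where $N\ge1$. By (\ref{space}), this changes $u(t,x)$ by at most $CN^{-\alpha}R(t)^{1/2}$ in $L^p(\Omega)$. The smoothed fundamental solution has bounded support and, together with its time derivative, is bounded by $CN^{d+1}$. By (\ref{mom}), for $t'\le t\le T$,
$$
\|u(t,x)-u(t',x)\|_{L^p(\Omega)}\le CR(t)^{1/2}\big(N^{-\alpha}+N^{d+1}|t-t'|^{1/2}\big).
$$
Optimising in $N$ gives a H\"older exponent $\alpha'\in\,]0,\alpha]$ that does not depend on $p$. We choose $p>(d+1)/\alpha'$, and then $\Gamma$. Kolmogorov's criterion yields
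$$
E\sup\big\{|u(r,x)|^p:(r,x)\in\cC,\ r\le t\big\}\le CR(t)^{p/2}.
$$
We apply this on the time intervals where $2^kR(0)\le R(t)\le2^{k+1}R(0)$. The probability that $|u(t,x)|\ge R(t)$ at some point of $\cC$ is then at most
$$
C\sum_{k\ge0}\big(2^kR(0)\big)^{-p/2}\le CR(0)^{-p/2}.
$$
Outside this event, $u$ coincides with $u_{R(T)}$ in $\cC$, and there is no explosion in $\cC$. We conclude by letting $R(0)\to\infty$.
\end{proof}

\section{Fluctuations of the energy}\label{s6}

It remains to prove the estimate used in (\ref{mart}). This is the only place where dispersion enters. Set $p=10/\beta$ and $\mathbb X=L^p(\IR_+;L^q(\IR^d))$, with $q$ as in (\ref{sob}). For $d\ge2$, we have $p>2$, $q<\infty$ and $\frac1p<\frac{d-1}2(\frac12-\frac1q)$. Moreover, $\frac d2-\frac dq-\frac1p=\frac{2\beta}5$. The Strichartz inequality \cite{KT} therefore gives
\begin{equation}\label{str}
\|e^{it|D|}\Pi_K\phi\|_{\mathbb X}\le C\|\Pi_K\phi\|_{\dot H^{2\beta/5}}\le CK^{2\beta/5}\|\Pi_K\phi\| .
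\end{equation}
The space $\mathbb X$ is 2-smooth. Hence, for predictable $\mathbb X$-valued processes $\Phi_j$ and $m\ge2$, Burkholder's inequality holds in the form
\begin{equation}\label{bdg}
E\Big\|\sum_j\int\Phi_j\,dw_j\Big\|_{\mathbb X}^m\le C_mE\Big(\int\sum_j\|\Phi_j\|^2_{\mathbb X}\,dr\Big)^{m/2}
\end{equation}
(see \cite{O}). Combining inequalities of these two types is the usual route to stochastic Strichartz estimates, as in \cite{BM}.

\begin{lemma}\label{fluct}
Let $u$ solve (\ref{lin}), let $S$ be a stopping time with $\int_0^S\|Z\|^2dt\le15$, and let $K,H\ge1$. Outside an event whose conditional probability given $\cF_0$ is at most $C_mH^{-m}$, the conditions
$$
\cE_K(0)\le HK^\beta,\qquad\sup_{t<S}\big(\|u(t)\|^2+\|Z(t)\|^2\big)\le H
$$
imply that $\sup_{t\le S}|M_K(t)|\le H^2K^{9\beta/10}$ and $\sup_{t\le S}|M'_K(t)|\le HK^{\beta/2}$.
\end{lemma}

\begin{proof}
By (\ref{psi}), on $[0,S]$ the function $\Psi_K$ is the sum of $e^{it|D|}\Psi_K(0)$ and $\sum_j\int_0^S\Phi_j\,dw_j$, where
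$$
\Phi_j(r)(t)=1_{\{t>r\}}\,e^{i(t-r)|D|}\Pi_K(Z(r)g_j).
$$
By (\ref{str}) and Lemma \ref{basic}(a),
$$
\int_0^S\sum_j\|\Phi_j\|^2_{\mathbb X}\,dr\le CK^{4\beta/5}\int_0^S\tau_K\,dr\le CK^{9\beta/5}.
$$
We apply (\ref{bdg}) and Chebyshev's inequality to the stochastic term, and (\ref{str}) to the free term. Since $\Pi_K\dot u$ is the real part of $\Psi_K$, we get
$$
\|1_{[0,S]}\Pi_K\dot u\|^2_{\mathbb X}\le CHK^{9\beta/5}
$$
outside an event of probability at most $C_mH^{-m}$. By (\ref{sob}) and H\"older's inequality in time,
\begin{align*}
\langle M_K\rangle_S&\le C\Big(\int_0^S\|Z\|^{2p/(p-2)}dt\Big)^{1-2/p}\|1_{[0,S]}\Pi_K\dot u\|^2_{\mathbb X}\\
&\le CH^{2/p}\cdot HK^{9\beta/5}\le CH^2K^{9\beta/5}.
\end{align*}
For $M'_K$, Bernstein's inequality $\|\Pi_Ku\|_{L^q}\le CK^{\beta/2}\|u\|$ and (\ref{sob}) give $\langle M_K'\rangle_S\le CHK^\beta$. Finally, a continuous local martingale $M$ starting from $0$ satisfies
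$$
P\Big(\sup_{t\le S}|M(t)|>x,\ \langle M\rangle_S\le y\Big)\le2e^{-x^2/(2y)}.
$$
So each of the two asserted bounds fails with probability at most $2e^{-cH}$ on the remaining event.
\end{proof}

\end{document}
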